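\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\begin{document}

\title{Global solution and uniqueness threshold for a phase segregation\\
problem of the Allen--Cahn type with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the phase segregation model of Colli, Gilardi, Podio-Guidugli and Sprekels in $N$ space dimensions. The monotone part of the nonlinearity may be a multivalued graph, the initial order parameter has finite energy, and the initial chemical potential and the energy source lie in $L^p$ and $L^1(0,T;L^p)$. A global solution exists for every $p>1$. It is unique if $p>N/2$, with a further condition only for potentials that blow up faster than every power. For $N\ge3$ and $p<N/2$, uniqueness fails even for smooth potentials and constant initial data.
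\end{abstract}

\section{Problem setting}

The system
\begin{equation}\label{model}
\kappa\,\dt\rho-\Delta\rho+f'(\rho)=\mu,\qquad
\dt(-\mu^2\rho)=\mu\bigl(\kappa(\dt\rho)^2+\sigma\bigr)
\end{equation}
was derived in \cite{CGPS}, within the theory of \cite{Podio}, as a model of phase segregation without diffusion. Its two equations balance microforces and microenergy. The unknowns are the order parameter $\rho\in[0,1]$ and the chemical potential $\mu\ge0$. The constant $\kappa$ is positive, $\sigma$ is an energy source, and the potential $f=f_1+f_2$ has a singular convex part $f_1$. One prescribes $\dn\rho=0$ on the boundary, an initial value $\rho_0$ bounded away from zero, and an initial value for $\mu$.

In terms of $\ph:=\mu\sqrt\rho$, which is called $\sqrt\xi$ in \cite{CGPS}, the second equation reads
\begin{equation}\label{ode}
\dt\ph=-\frac{\kappa(\dt\rho)^2+\sigma}{2\sqrt\rho}\quad\hbox{where }\ph>0 .
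\end{equation}
This does not determine $\ph$ after it has reached zero. As in \cite{CGPS}, the \emph{maximal} solution is selected.

The main theorem of \cite{CGPS} gives a unique global solution under the following assumptions: $f\in C^2(0,1)$; $\rho_0\in H^2(\Omega)$ is separated from $0$ and $1$ and satisfies the boundary condition; $\Delta\rho_0$, $\ph_0$ and $\sigma$ are bounded; and $\sigma^-\in L^1(0,\infty;L^\infty(\Omega))$. When $f_1'$ is replaced by a maximal monotone graph, existence is obtained there for the same data, and uniqueness is left open. The sequel \cite{CGPS2} proves local existence for a nonisothermal version, again with regular data. Uniqueness for graphs is known for related systems in which $\mu$ diffuses and the term $(\dt\rho)^2$ is absent \cite{CGKS,CGPS3}. We know of no such result for~\eqref{model}.

Here we prove uniqueness for graphs, pass from regular to finite-energy data, and find the integrability exponent at which uniqueness is lost.

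\section{Proof strategy and summary of contents}

If $w$ is the difference of two order parameters, \eqref{ode} forces us to estimate $\int\dt\rho\,\dt w\,dt$ at each point of space. Monotonicity controls $\dt w-\Delta w$ only in a norm of $L^1$ type. We obtain this control from Kato's inequality \cite{Kato}, choosing the sign as is done in \cite{CGKS} for an ordinary differential inclusion. Maximal regularity fails in $L^1$, so resolving $K$ dyadic time scales costs a factor $K$. As in Yudovich's argument \cite{Yud}, such a loss is harmless when its coefficient is integrable in time. Carleson's embedding theorem shows that this is so for the part of $\dt\rho$ produced by $\sigma$.

The part produced by $\rho_0$ has size $1/t$, and it requires two further steps. First, we show that the integral of one bounded supercaloric function against another costs only $\sqrt K$. The proof refines Riemann sums in the manner of Young \cite{Young} and exploits a sign. Second, large values of $\dt\rho$ quickly drive $\ph$ to zero. From this we deduce that two solutions differ by $O(\exp(-t^{-\beta}))$ near $t=0$, which outweighs the loss $\sqrt K/t$.

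The results are stated in Section~\ref{main}. Existence, uniqueness and nonuniqueness are proved in Sections~\ref{ex}, \ref{un} and~\ref{non}. The Appendix contains three lemmas on the heat equation, which are independent of the model.

\section{Main results}\label{main}

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain and let $T\in(0,\infty)$. We set $Q_t=\Omega\times(0,t)$, $V=H^1(\Omega)$, $H=L^2(\Omega)$, and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. After rescaling $t$ and $\sigma$, we take $\kappa=1$. For some $p\in(1,\infty)$, we assume that
\begin{align}
&f_1:\mathbb R\to[0,+\infty]\hbox{ is convex and l.s.c.},\quad
\alpha:=\partial f_1\hbox{ has domain $(0,1)$ or $(0,1]$},\label{h1}\\
&\pi:=f_2'\hbox{ is Lipschitz continuous on }[0,1],\label{h2}\\
&\rho_0\in V,\quad \inf\rho_0>0,\quad f_1(\rho_0)\in L^1(\Omega),\label{h3}\\
&0\le\ph_0\in L^p(\Omega),\quad \sigma\in L^1(0,T;L^p(\Omega)).\label{h4}
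\end{align}
By maximality, the minimal section $\alpha^0$ of $\alpha$ tends to $-\infty$ at $0$.

The maximal solution of \eqref{ode} is given, for a.a.\ $x$, by Skorokhod's formula \cite{Sk}:
\begin{equation}\label{Phi}
\Phi(\rho)(t):=X(t)+\max_{s\le t}X(s)^-,\qquad
X(t):=\ph_0-\int_0^tF\,ds,\qquad F:=\frac{(\dt\rho)^2+\sigma}{2\sqrt\rho}.
\end{equation}
Indeed, $\ph=\Phi(\rho)$ is nonnegative and absolutely continuous, and
\begin{equation}\label{char}
\ph(0)=\ph_0,\qquad \dt\ph=-F\ \hbox{ a.e.\ on }\{\ph>0\},\qquad F\ge0\ \hbox{ a.e.\ on }\{\ph=0\}.
\end{equation}
Thus $\dt\ph\ge-F$. If $\tilde\ph$ is another solution of \eqref{ode} with the same initial value, then $\tilde\ph-\ph$ cannot increase where it is positive, so $\tilde\ph\le\ph$. The same argument shows that \eqref{char} characterizes $\Phi(\rho)$.

A \emph{solution} is a triplet $(\rho,\zeta,\ph)$ such that, for some $q>1$,
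\begin{align}
&\rho\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^q(0,T;W^{2,q}(\Omega)),\quad\inf\rho>0,\quad\zeta\in L^q(Q_T),\label{s1}\\
&\dt\rho-\Delta\rho+\zeta+\pi(\rho)=\ph/\sqrt\rho,\quad\zeta\in\alpha(\rho),\quad\dn\rho=0,\quad\rho(0)=\rho_0,\label{s2}\\
&\ph=\Phi(\rho).\label{s3}
\end{align}

\begin{theorem}\label{T1}
Assume \eqref{h1}--\eqref{h4}. Then problem \eqref{s1}--\eqref{s3} has a solution with $q=\min\{p,2\}$. The solution is unique if $p>N/2$ and
\begin{equation}\label{h5}
\hbox{either}\quad \alpha^0(r)\le C(1-r)^{-d}\ \hbox{ on $(0,1)$ for some }C,d>0,
\qquad\hbox{or}\quad f_1(\rho_0)\in L^p(\Omega).
\end{equation}
\end{theorem}

\begin{remark}
The first alternative in \eqref{h5} covers the logarithmic potential, an obstacle at $1$, and all power singularities. The second holds for \emph{every} graph if $\sup\rho_0<1$. Hence the theorem answers the uniqueness question of \cite[Sect.~3]{CGPS}. (There $\pi$ is only locally Lipschitz. But all solutions stay in a compact subinterval of $(0,1)$ by \cite[Sect.~4]{CGPS}, so that \eqref{h2} is no restriction.) For $N\le3$ one may take $p=2$. This means that the initial microentropy $-\ph_0^2$ is merely integrable, and it allows every $\sigma\in L^2(Q_T)$.
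\end{remark}

The second result shows that the exponent $N/2$ cannot be lowered.

\begin{theorem}\label{T2}
Let $N\ge3$ and $0\in\Omega$. Let $f\in C^2(0,1)$ satisfy \eqref{h1}--\eqref{h2}, and take $\rho_0=1/2$, $\ph_0=0$. There exist $T>0$ and a source with
\[
|\sigma(x,t)|\le C\,t^{-2}\,1_{\{|x|^2<t\}}
\]
for which problem \eqref{s1}--\eqref{s3} has two distinct solutions, both with $1/4\le\rho\le3/4$. This source belongs to $L^1(0,T;L^p(\Omega))$ for every $p<N/2$.
\end{theorem}

\begin{remark}
We do not decide the endpoint $p=N/2$. Nor do we know whether \eqref{h5} can be dropped for graphs that blow up faster than every power.
\end{remark}

\section{Existence}\label{ex}

The letters $C,c$ denote positive constants. They may depend on the data and on the solutions considered, but not on the parameters $t,t_0,\tau,h,K,n$.

\step{The heat semigroup}
Let $L=\dt-\Delta$ and let $S(t)$ be the Neumann heat semigroup. Functions are extended by zero to negative times, and we put
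\[
(P_sg)(t):=S(s)g(t-s),\qquad G:=\int_0^\infty P_s\,ds,\qquad R_h:=\frac1h\int_h^{2h}P_s\,ds .
\]
Thus $G$ inverts $L$, and $\dt P_s=\Delta P_s-\partial_sP_s$. On bounded time intervals, the kernel $\Gamma$ of $S$ satisfies (see \cite{EI,GS})
\[
\Gamma\ge c\,t^{-N/2}e^{-C|x-y|^2/t},\qquad
\Gamma+\sqrt t\,|\nabla\Gamma|+t\,|\dt\Gamma|\le C\,t^{-N/2}e^{-c|x-y|^2/t}.
\]
Hence there is $\ell\ge1$ such that, for $g\ge0$ and $h\le s\le2h$,
\begin{equation}\label{ker}
S(s)g+s|\Delta S(s)g|\le CS(\ell h)g,\qquad
\int_h^{2h}(P_sg)(t)\,ds\le CS(\ell h)\int_{t-2h}^{t-h}g .
\end{equation}
We sum the second bound over dyadic $h$, after interpolating between $L^1$ and $L^\infty$ in time. For $1\le r<\infty$, this gives
\begin{equation}\label{Lr}
\|Gg(x,\cdot)\|_{L^r(0,\tau)}\le C\sum_{h=\tau/2,\tau/4,\dots}h^{1/r}\Bigl(S(\ell h)\int_0^\tau g\Bigr)(x).
\end{equation}

Inequalities involving $L$ are understood against nonnegative test functions with zero normal derivative. We call $A$ \emph{supercaloric} on a time interval if $LA\ge0$ there; equivalently, $P_sA\le A$ a.e.\ whenever both times lie in the interval. Subcaloric functions are defined by the opposite inequality.

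Let $u\in W^{2,1}_q(Q_T)$ with $\dn u=0$. Since $Lu=0$ a.e.\ on $\{u=0\}$, Kato's inequality gives $Lu^+\le\varsigma Lu$ whenever $1_{\{u>0\}}\le\varsigma\le1_{\{u\ge0\}}$. In particular,
\begin{equation}\label{kato}
Lu+g_1=g_2\ \hbox{ and }\ u\,g_1\ge0\qquad\hbox{imply}\qquad Lu^\pm+g_1^\pm\le g_2^\pm .
\end{equation}

\step{The time derivative}
We set
\[
M:=1+\ph_0+\int_0^T|\sigma|\,dt\in L^p(\Omega),\qquad a(t):=\Delta S(t)\rho_0 .
\]
As $\rho_0$ is bounded, $|\dt^j\nabla^ia|\le Ct^{-1-j-i/2}$ for $i\le1$ and $j\le2$. If $\ph=\Phi(\rho)$, integrating \eqref{char} and using $\ph\ge0$ yields, a.e.\ in $\Omega$,
\begin{equation}\label{budget}
\sup_t\ph+\int_0^T|\dt\ph|\,dt\le CM,\qquad \int_0^T1_{\{\ph>0\}}|\dt\rho|^2\,dt\le CM .
\end{equation}
With $c_0$ the Lipschitz constant of $\pi$, we put
\[
v:=e^{-c_0t}\dt\rho,\qquad k:=(\inf\rho)^{-1/2}|\dt\ph|,\qquad Z:=Gk .
\]

\begin{lemma}\label{Lv}
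Assume \eqref{s1}--\eqref{s2} with some $\ph\ge0$ satisfying the first bound in \eqref{budget}. Then $Lv^\pm\le k$, and $\mathfrak m:=k-L|v|$ is a nonnegative measure on $\overline\Omega\times(0,T)$. Moreover,
\begin{align}
&L\bigl(\pm(v-a)-\delta\bigr)^+\le k+\delta^{-2}a^2\,\mathfrak m\quad\hbox{for every }\delta>0,\label{v1}\\
&|v-P_sv|\le P_s|v|-|v|+2(Z-P_sZ)\quad\hbox{for }t>s,\label{v2}\\
&\|\dt\rho-R_h\dt\rho\|_{L^1(Q_T)}\le C\sqrt h,\qquad\|Z\|_{L^p(\Omega;L^r(0,T))}\le C_r\quad\hbox{for }r<\infty.\label{v3}
\end{align}
The constants depend on $\rho$ only through $\inf\rho$ and $\|\dt\rho\|_{L^2(Q_T)}$.
\end{lemma}

\begin{proof}
Let $v_\eps=e^{-c_0t}(\rho(t+\eps)-\rho(t))/\eps$. The graph $r\mapsto\alpha(r)+\pi(r)+c_0r-\ph(x,t)r^{-1/2}$ is monotone. Therefore
\[
Lv_\eps+g_\eps=k_\eps,\qquad v_\eps g_\eps\ge0,\qquad|k_\eps|\le\frac1\eps\int_t^{t+\eps}k .
\]
By \eqref{kato}, $Lv_\eps^\pm\le|k_\eps|$ and $|g_\eps|\le|k_\eps|-L|v_\eps|$. If $v_\eps>a+\delta$ and $g_\eps<0$, then $a<-\delta$. So
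\[
L(v_\eps-a-\delta)^+\le|k_\eps|+\delta^{-2}a^2|g_\eps|,
\]
and the other sign is symmetric. Letting $\eps\to0$, we obtain the assertions up to \eqref{v1}.

The functions $d_\pm:=(Z-v^\pm)-P_s(Z-v^\pm)$ are nonnegative for $t>s$, and $v-P_sv=d_--d_+$. This proves \eqref{v2}. The integral of its right-hand side over $\Omega\times(s,T)$ is at most $\int_0^s\|v\|_1+2\int_{T-s}^T\|Z\|_1\le C\sqrt s$, which gives the first bound in \eqref{v3}. The second follows from~\eqref{Lr}.
\end{proof}

\step{Approximation}
Fix $\rho_*\in(0,\inf\rho_0)$ with $\alpha^0(\rho_*)\le-\max|\pi|$. We solve \eqref{s2} with the right-hand side $\ph^n/\sqrt{\max\{\rho^n,\rho_*\}}$, where
\[
\ph^n(t):=\min\bigl\{n,\ \Phi(\rho^n)\bigl((t-1/n)^+\bigr)\bigr\}.
\]
On successive intervals of length $1/n$, this is a Lipschitz perturbation of a subdifferential flow. It therefore has a strong solution \cite{Brezis}, and $\rho^n\ge\rho_*$ by comparison. Thus $\ph^n$ satisfies the first bound in \eqref{budget} uniformly in $n$.

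Let $E(\rho)=\iO(\frac12|\nabla\rho|^2+f(\rho))$. Testing by $\dt\rho^n$ and integrating by parts in time, we find
\begin{equation}\label{en}
\int_{Q_t}|\dt\rho^n|^2+E(\rho^n(t))-E(\rho_0)
=2\int_{Q_t}\ph^n\,\dt\bigl(\sqrt{\rho^n}-\sqrt{\rho_0}\bigr)
\le C\iO M\sup_{s\le t}|\rho^n(s)-\rho_0| .
\end{equation}
So $\rho^n$ is bounded in $H^1(0,T;H)\cap L^\infty(0,T;V)$. The supremum in \eqref{en} is then at most $1$ and has $H$-norm $O(\sqrt t)$. Since $E$ is lower semicontinuous on $H$, it follows that
\begin{equation}\label{equi}
\lim_{t\searrow0}\ \sup_n\int_{Q_t}|\dt\rho^n|^2=0 .
\end{equation}
The usual test by $|\zeta^n|^{q-2}\zeta^n$, performed on a regularization of $\alpha$, bounds $\zeta^n$ in $L^q(Q_T)$ for $q=\min\{p,2\}$. Its initial term is finite, because the relevant primitive is at most $C(1+f_1)$. Maximal regularity \cite{LSU} then bounds $\rho^n$ in $L^q(0,T;W^{2,q}(\Omega))$.

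\step{Passage to the limit}
Along a subsequence, $\rho^n\to\rho$ in $C^0([0,T];H)$, hence in $L^{q'}(Q_T)$, and $\zeta^n\rightharpoonup\zeta\in\alpha(\rho)$. For fixed $h$, the functions $R_h\dt\rho^n=\dt R_h(\rho^n-\rho_0)$ converge in $L^2(Q_T)$. So $\dt\rho^n\to\dt\rho$ in $L^1(Q_T)$ by \eqref{v3}.

The subcaloric functions $(|v^n|-Z^n)^+$ are bounded in $L^2(Q_T)$, hence uniformly bounded for $t\ge t_0>0$. By \eqref{v3}, $\dt\rho^n$ is bounded in $L^1(\Omega;L^3(t_0,T))$. Interpolation and \eqref{equi} now give $\dt\rho^n\to\dt\rho$ in $L^1(\Omega;L^2(0,T))$. For a further subsequence, $\rho^n(x,\cdot)\to\rho(x,\cdot)$ in $H^1(0,T)$ for a.a.\ $x$. By \eqref{Phi}, $\ph^n\to\Phi(\rho)$ a.e., and also in $L^p(Q_T)$ because $\ph^n\le CM$. This proves the existence part of Theorem~\ref{T1}.

\section{Uniqueness}\label{un}

We now assume \eqref{h5} and $\gamma:=N/(2p)<1$. For functions on $\Omega$ we use the norms
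\[
[\psi]_\tau:=\Bigl\|\int_0^\tau S(s)|\psi|\,ds\Bigr\|_\infty .
\]
They satisfy $[\psi]_\tau\le C\tau^{1-\gamma}\|\psi\|_p$, $[\psi]_{2\tau}\le2[\psi]_\tau$ and $[S(s)\psi]_\tau\le[\psi]_\tau$. If $g\ge0$ vanishes for $t\notin(s,s+\tau)$, Fubini's theorem gives
\begin{equation}\label{fub}
\Bigl\|\int_s^{s+\tau}Gg\,dt\Bigr\|_\infty\le\Bigl[\int g\,dt\Bigr]_\tau\le\Bigl\|\int_s^{s+2\tau}Gg\,dt\Bigr\|_\infty .
\end{equation}
In particular, $\int_0^\tau Z\,dt\le C\tau^{1-\gamma}$. The first two lemmas concern a single, arbitrary solution.

\begin{lemma}\label{La}
There is $\beta\in(0,(1-\gamma)/2]$ such that, for small $\tau$,
\[
\int_{\tau/2}^{4\tau}|v-a|\,dt\le C\tau^\beta\quad\hbox{a.e.\ in }\Omega .
\]
\end{lemma}

\begin{proof}
The graph $\alpha$ is onto. For $\lambda>0$ choose $r_\lambda$ with $\lambda\in\alpha(r_\lambda)$. Applying \eqref{kato} to $\rho-r_\lambda$, we get
\[
G\zeta^+(t)\le\lambda t+S(t)(\rho_0-r_\lambda)^++Ct^{1-\gamma}.
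\]
The middle term is at most $C\lambda^{-1/d}$ in the first case of \eqref{h5}. In the second case it is at most $C\lambda^{-1}t^{-\gamma}$, since $\lambda(\rho_0-r_\lambda)^+\le f_1(\rho_0)$. Take $\lambda=t^{-(1+\gamma)/2}$, and note that $\zeta$ is bounded below. We obtain $|\rho(t)-S(t)\rho_0|\le Ct^{\beta_0}$ for some $\beta_0\in(0,1)$, whence
\begin{equation}\label{prim}
\Bigl|\int_0^t(v-a)\,ds\Bigr|\le Ct^{\beta_0}.
\end{equation}

Put $h=\tau^{1+\beta_0/2}$ and $e=|v|-|a|$. For $\tau/4<t<4\tau$ we have $R_ha=a$. Also $\dt R_h$ has norm at most $C/h$ on $L^\infty$. Therefore
\[
|R_hv-a|+\bigl|R_h|a|-|a|\bigr|\le C\tau^{\beta_0}/h+C\sqrt h\,\tau^{-3/2}\le\eps:=C\tau^{\beta_0/4-1}.
\]
By \eqref{v2}, $e\le|v-a|\le R_he-e+\eps+2Z$, that is, $e\le\frac12R_he+\frac12\eps+Z$. We iterate this $n=\lfloor\tau/(8h)\rfloor$ times. For $\tau/2<t<4\tau$ the result is
\[
e\le2^{-n}R_h^n|v|+\eps+\sum_{j<n}2^{-j}R_h^jZ .
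\]
The first term is at most $C2^{-n}h^{-N}\|v\|_{L^2(Q_T)}\le C$. Hence $\int_{\tau/2}^{4\tau}e^+dt\le C\tau^\beta$, where $\beta:=\min\{\beta_0/4,(1-\gamma)/2\}$.

Finally, fix $x$ and cut $(\tau/2,4\tau)$ into intervals of length comparable to $h$. On each of them let $\varsigma=\pm1$ be the sign of $a$ at the left endpoint. Then
\[
|v-a|=2\bigl(\varsigma(v-a)\bigr)^+-\varsigma(v-a)\le2e^++Ch\tau^{-2}-\varsigma(v-a).
\]
We integrate, use \eqref{prim} on each of the $O(\tau/h)$ intervals, and sum.
\end{proof}

\begin{lemma}\label{Lu}
The functions $u_\pm:=(v^\pm-Z)^+$ are subcaloric, and
\[
0\le u_\pm\le C/t,\qquad|v-u_++u_-|\le Z,\qquad Z\le Ct^{-(1+\gamma)/2}+Gk_0
\]
with $0\le k_0\in L^1(0,T;L^p(\Omega))$. For some $r\in(2,2p]$, the norms of $v$ and $Z$ in $L^r(t_0,T;L^{2p}(\Omega))$ are at most $C/t_0$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lv} shows that $u_\pm$ are subcaloric. For small $t$, \eqref{ker} and Lemma~\ref{La} give
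\[
u_\pm(t)\le\frac4t\int_{t/2}^{3t/4}(P_s|v|)(t)\,ds\le\frac Ct .
\]
The bound extends to later times by the maximum principle. The second inequality of the statement is clear.

Let $U=1_{\{\ph>0\}}|v|$, so that $\int_0^TU^2dt\le CM$. Since $|v|\le C/t+Z$, we have
\[
k\le C\bigl(|\sigma|+\min\{U^2,U/t\}+Z^2\bigr).
\]
We apply \eqref{ker} to the middle term, using $U^2$ before time $t/2$ and the Cauchy--Schwarz inequality afterwards. Its image under $G$ is at most $Ct^{-\gamma}+Ct^{-1}\sum_{h=t/4,t/8,\dots}h^{(1-\gamma)/2}$. Thus
\begin{equation}\label{ZZ}
Z\le Z_0+\mathcal TZ,\qquad Z_0:=Ct^{-(1+\gamma)/2}+CG|\sigma|,\qquad\mathcal Tg:=CG(Zg).
\end{equation}
Fix $r_0>1$ with $r_0(1+\gamma)<2$. Then $Z_0\in L^{r_0}(0,T;L^\infty)$. Also $Z\in L^{r_0}(0,T;L^{p'})$, because $k\in L^1(Q_T)$. By \eqref{v3} and Minkowski's inequality, $Z\in L^{r_1}(0,T;L^p)$ for all $r_1<\infty$. For both $q=p'$ and $q=\infty$,
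\[
\|\mathcal Tg(t)\|_q\le C\int_0^t(t-s)^{-\gamma}\|Z(s)\|_p\|g(s)\|_q\,ds .
\]
So, with the weight $e^{-\lambda t}$, the norm of $\mathcal T$ on $L^{r_0}(0,T;L^q)$ is at most $C\|e^{-\lambda t}t^{-\gamma}\|_{L^{r_0}(0,T)}$. This is below $1/2$ for large $\lambda$. The case $q=p'$ lets us iterate \eqref{ZZ} to $Z\le\sum_n\mathcal T^nZ_0$. The case $q=\infty$ then gives $Z\in L^{r_0}(0,T;L^\infty)$. By interpolation, $Z\in L^r(0,T;L^{2p})$ for some $r\in(2,2p]$, and we may take $k_0=C(|\sigma|+Z^2)$.
\end{proof}

\step{The difference of two solutions}
Let $(\rho_i,\zeta_i,\ph_i)$, $i=1,2$, be solutions. Put $w=\rho_1-\rho_2$ and $\bph=\ph_1-\ph_2$, and let $\chi$ be the characteristic function of $\{\ph_1+\ph_2>0\}$. Below, $I$ always denotes an interval.

\begin{lemma}\label{Ld}
We have $w=B_+-B_-$, where $B_\pm$ are supercaloric and $0\le B_\pm\le CG|\bph|$. Moreover, let $0\le t_0<t$, and let $(t_0,t)$ be covered, up to a null set, by disjoint intervals $J$, each contained in some $(\tau,2\tau)$. For a.a.\ $x$ there is $s\in[t_0,t]$ such that $\chi(x,\cdot)=1$ on $(s,t]$ and, at $x$,
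\begin{equation}\label{diff}
|\bph(t)|\le|\bph(t_0)|+CM\sup_{(0,t)}|w|+C\sum_J\sum_{i=1}^2\ \sup_{I\subset J\cap(s,t)}\Bigl|\int_Iv_i\,\dt w\Bigr| .
\end{equation}
\end{lemma}

\begin{proof}
We have $Lw+g_1=g_2$, where $g_1=\zeta_1-\zeta_2-\ph_1(\rho_1^{-1/2}-\rho_2^{-1/2})$ satisfies $wg_1\ge0$, and $|g_2|\le C(|\bph|+|w|)$. By \eqref{kato}, $|w|+G|g_1|\le CG|\bph|+CG|w|$. Since $G^{n+1}\le T^nG/n!$ on nonnegative functions, iteration gives $G|Lw|\le CG|\bph|$. We take $B_\pm=G(Lw)^\pm$.

Suppose, say, that $\bph(x,t)>0$, and let $s\ge t_0$ be the smallest number such that $\bph>0$ on $(s,t]$. There $\ph_1>0$, and \eqref{char} yields
\[
2\,\dt\bph\le\bigl((\dt\rho_1)^2+\sigma\bigr)\bigl(\rho_2^{-1/2}-\rho_1^{-1/2}\bigr)-e^{c_0t}\rho_2^{-1/2}(v_1+v_2)\,\dt w .
\]
The first term is handled by \eqref{budget}. Since $|v_2|\le C/t+Z_2$, the factor $e^{c_0t}\rho_2^{-1/2}$ has variation at most $C$ on each $J$. It is removed by an integration by parts.
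\end{proof}

\begin{lemma}\label{Lflat}
For small $t$, we have $\|\bph(t)\|_1\le C\exp(-t^{-\beta/12})$.
\end{lemma}

\begin{proof}
Define
\[
W_t:=\operatorname*{ess\,sup}_{s<t}G|\bph|(s),\qquad
\|W\|_{*,t}:=\sup_{[U]_t\le1}\iO|WU|,\qquad z(t):=\sup_{s\le t}\|W_s\|_{*,s}.
\]
The semigroup contracts $\|\cdot\|_{*,t}$. We also have $\|W\|_1\le t\|W\|_{*,t}$ and $\|\int_0^tS(s)\psi\,ds\|_{*,t}\le\|\psi\|_1$. In particular, $z\le C\|M\|_1$. Fix a small $t$. We shall use \eqref{diff} at times $t'\le t$, with $t_0=0$ and the intervals $J=(\tau,2\tau)$, $\tau=t/2,t/4,\dots$

\emph{The contribution of $v-a$.} Let $v$ be one of the $v_i$. We claim that, for $0<h<1/2$,
\begin{equation}\label{claim}
\Bigl\|\sup_{I\subset J}\Bigl|\int_I(v-a)\,\dt w\Bigr|\,\Bigr\|_1\le C\tau^{\beta/3}\log(1/h)\,z(t)+Ch^c/\tau .
\end{equation}
Let $\vartheta(t)$ be a smooth cutoff, increasing from $0$ at $\tau/2$ to $1$ at $\tau$. Put $\delta=\tau^{\beta/3-1}$, $q_\pm=\vartheta\,(\pm(v-a)-\delta)^+$ and $q=q_+-q_-$. Then $|v-a-q|\le\delta$ on $J$. Set $\theta=\vartheta a^2$ and
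\[
A:=G\bigl(k+\delta^{-2}\theta\,\mathfrak m+\vartheta'|v-a|\bigr).
\]
By \eqref{v1}, the functions $A$ and $A-q_\pm$ are nonnegative and supercaloric.

The measure $L|a|$ is carried by $\{a=0\}$. So, with $e=|v|-|a|$,
\[
\theta\,\mathfrak m=\theta k-\theta Le=\theta k-L(\theta e)+e(\dt\theta+\Delta\theta)-2\operatorname{div}(e\nabla\theta).
\]
Here $|\theta|+\sqrt\tau|\nabla\theta|+\tau|\dt\theta+\Delta\theta|\le C\tau^{-2}$, and $S(s)\operatorname{div}$ has norm at most $Cs^{-1/2}$ on $L^\infty$. We apply $G$, integrate in time, and use Lemma~\ref{La}. This gives $\int_0^{4\tau}G(\theta\mathfrak m)\,dt\le C\tau^{\beta-2}$, and therefore
\[
\int_0^{4\tau}A\,dt\le C\tau^{\beta/3}.
\]
By Lemma~\ref{A1} and \eqref{fub}, $U:=\int_0^{2\tau}|\dt R_hq|\,dt$ satisfies $[U]_{2\tau}\le C\tau^{\beta/3}\log(1/h)$. Integration by parts gives $|\int_IR_hq\,\dt w|\le CW_{2\tau}U$, in agreement with \eqref{claim}.

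The norm $\|A(s)\|_1$ is nondecreasing in $s$, hence at most $C/\tau$ for $s\le2\tau$. Applying $\int_{Q_{2\tau}}(A-P_sA)=\int_{2\tau-s}^{2\tau}\|A\|_1$ and its analogue for $A-q_\pm$, we get $\|q-R_hq\|_{L^1(Q_{2\tau})}\le Ch/\tau$. Interpolation with the $L^r$ bound of Lemma~\ref{Lu} yields $\int_{Q_{2\tau}}|q-R_hq|\,|\dt w|\le Ch^c/\tau$.

Finally, Lemma~\ref{A1} for $B_\pm$ and \eqref{v3} give
\[
\delta\int_{Q_{2\tau}}|\dt w|\le C\delta\bigl(\log(1/h)\|W_{2\tau}\|_1+\sqrt h\bigr).
\]
As $\|W_{2\tau}\|_1\le2\tau z(t)$, this completes the proof of \eqref{claim}.

\emph{The contribution of $a$.} For $I\subset J\cap(s,t')$ we have
\[
\Bigl|\int_Ia\,\dt w\Bigr|\le CW_{2\tau}D,\qquad D:=\sup_I|a|+\int_I|\dt a|\le C/\tau .
\]
If $M(x)>\tau^{\beta-1}$, then $D\le C\tau^{-\beta}M$. Otherwise put $\eta=\tau^{\beta/6}$. By \eqref{budget} and Lemma~\ref{La},
\begin{equation}\label{kill}
\int_\tau^{4\tau}\chi|a|\,dt\le C\bigl(\sqrt{M\tau}+\tau^\beta\bigr)\le C\eta^3 .
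\end{equation}
Suppose that $(s,t')\cap(\tau,4\tau)$ has length at least $\eta\tau$. On each of its subintervals of that length, $\int|a|\le C\eta^3$ and $|\dt^2a|\le C\tau^{-3}$. Comparison with an affine function gives $|a|+\eta\tau|\dt a|\le C\eta^2/\tau$, so $D\le C\eta/\tau$. If the length is smaller and $I$ is nonempty, then $t'\in(\tau,3\tau)$ and $D\le|a(t')|+C\eta/\tau$. This last case occurs for at most two values of $\tau$.

\emph{Absorption.} Let $\mathcal V(x,t')=\chi|a|\,1_{\{M\le(t'/3)^{\beta-1}\}}$. The two preceding steps show that
\begin{equation}\label{psi}
|\bph(t')|\le\psi_t+C\,\mathcal V(t')\,W_t\quad\hbox{for }t'\le t,
\end{equation}
where $\psi_t$ is a function of $x$ alone. Since $[\tau^{-\beta}M+\eta/\tau]_{2\tau}\le C\tau^{\beta/6}$ and $[M]_t\le Ct^{1-\gamma}$, it satisfies
\[
\|\psi_t\|_1\le C\sum_\tau\bigl(\tau^{\beta/6}\log(1/h_\tau)\,z(t)+h_\tau^c/\tau\bigr)
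\]
for arbitrary $h_\tau\in(0,1/2)$.

We have $\mathcal V\le C/t'$ and, as in \eqref{kill}, $\int_\tau^{2\tau}\mathcal V\le C\tau^{\beta/2}$. Use the second bound before time $\sqrt h$ and the first one afterwards. It follows that $\int_I\mathcal V\le Ch^{\beta/4}$ whenever $|I|=h$. Applying $G$ to \eqref{psi} and using \eqref{ker}, we get
\[
W_t\le\int_0^tS(s)\psi_t\,ds+C\sum_{h=t/2,t/4,\dots}h^{\beta/4}S(\ell h)W_t .
\]
Thus $\|W_t\|_{*,t}\le2\|\psi_t\|_1$ for small $t$. Choose $h_\tau^c=\tau^2\eps$ with $\eps\in(0,1)$, and repeat the argument at all earlier times with the same $\eps$. We obtain
\[
z(t)+\|\psi_t\|_1\le Ct^{\beta/6}\log\frac1{t\eps}\;z(t)+C\eps .
\]
For $\eps=\exp(-t^{-\beta/12})$ and small $t$, the first term on the right is absorbed. Then \eqref{psi} gives $\|\bph(t)\|_1\le\|\psi_t\|_1+Cz(t)\le C\eps$.
\end{proof}

\step{Propagation}
Put $y(t)=\|G|\bph|\|_{L^\infty(Q_t)}$, and fix $p_1<p$ close to $p$, with $p_1>\max\{1,N/2\}$. From now on $Z=Z_1+Z_2$, and $k_0$ is the sum of the two functions given by Lemma~\ref{Lu}, extended by zero for $t>T$. The function
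\[
b(t):=t^{-(1+\gamma)/2}+\int_0^t(t-s)^{-\gamma}\|k_0(s)\|_p\,ds
\]
is integrable on bounded intervals.

\begin{lemma}\label{Lprop}
Let $0<t_0<t\le T$, and let $K\ge1$ be an integer with $2^{-K}\le t_0/4$. Then
\[
y(t)\le C\Bigl(y(t_0)+\|\bph(t_0)\|_{p_1}+\frac{e^{-cK}}{t_0^2}\Bigr)
\exp\Bigl(C\sqrt K\log\frac t{t_0}+CK\int_{t_0}^{t(1+3/\sqrt K)}b\Bigr).
\]
\end{lemma}

\begin{proof}
Let $h=2^{-K}$ and $\nu=|R_h\dt w|=|\dt R_hw|$. Lemma~\ref{A1} gives $G\nu\le CKy(s)$ in $Q_s$ for every $s$. We write $\eps$ for any quantity $Ce^{-cK}/t_0^2$. Interpolating between \eqref{v3} and the $L^r(t_0,T;L^{2p})$ bound, and using H\"older's inequality, we find
\[
\int_{t_0}^T\bigl\|Z\,(\dt w-R_h\dt w)\bigr\|_{p_1}\,ds\le\eps .
\]
This is where $p_1$ has to be close to $p$.

Define $t_{n+1}=t_n+\tau_n$, where $\tau_n=\varkappa t_n/\sqrt K$ and $\varkappa\in(0,1)$ is a small constant. Fix $n$ and write $\tau=\tau_n$. For $t_n\le s'\le s\le\min\{t_{n+1},t\}$, Lemmas~\ref{Lu} and~\ref{Ld} give
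\begin{equation}\label{win}
|\bph(s')|\le|\bph(t_n)|+\Psi_s+C\int_{t_n}^{s'}Z\nu ,
\end{equation}
where
\[
\Psi_s:=CMy(s)+C\int_{t_0}^TZ\,|\dt w-R_h\dt w|+C\sum_{i,\pm}\ \sup_{I\subset(t_n,s)}\Bigl|\int_Iu_{i,\pm}\,\dt w\Bigr| .
\]
On $(t_n,s)$ we can write $u_{i,\pm}=(C/t_n)(1-A)$ with $A$ supercaloric and $0\le A\le1$. So Lemma~\ref{A3} yields
\[
[\Psi_s]_\tau\le C\bigl(\tau^{1-\gamma}+\sqrt K\,\tau/t_n\bigr)y(s)+\eps\le\tfrac12y(s)+\eps ,
\]
provided that $\varkappa$ is small. Let $\nu_n$ be the restriction of $\nu$ to $(t_n,t_{n+1})$. Lemmas~\ref{Lu} and~\ref{A2} give
\begin{equation}\label{carl}
\|G(Z\nu_n)(s)\|_\infty\le CK\,b(s)\,y(\min\{s,t_{n+1}\})\quad\hbox{for }t_n<s<t_n+2\tau .
\end{equation}

Set $Y_n=y(t_n)+[\bph(t_n)]_{\tau_n}$. The values of $\bph$ before $t_n$ contribute at most $y(t_n)$ to $G|\bph|$, and $G$ commutes with time integration. Hence \eqref{win} implies
\[
y(s)\le Y_n+\eps+\tfrac12y(s)+CK\int_{t_n}^sb\,y .
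\]
Gronwall's lemma gives $y(s)\le2(Y_n+\eps)\exp(CK\int_{t_n}^sb)$. If $t_{n+1}\le t$, we then estimate $[\bph(t_{n+1})]_\tau$ by \eqref{win}, \eqref{fub} and \eqref{carl}. Since $\tau_n\le\tau_{n+1}\le2\tau_n$, we arrive at
\[
Y_{n+1}\le C(Y_n+\eps)\exp\Bigl(CK\int_{t_n}^{t_{n+2}}b\Bigr).
\]
At most $1+C\sqrt K\log(t/t_0)$ steps are needed to reach $t$, and the lemma follows.
\end{proof}

\step{Conclusion}
Take $K=\lceil t_0^{-\beta/12}\rceil$ with $t_0$ small. Interpolating Lemma~\ref{Lflat} with $|\bph|\le CM$, we get
\[
y(t_0)+\|\bph(t_0)\|_{p_1}\le C\sup_{s\le t_0}\|\bph(s)\|_{p_1}\le Ce^{-cK}.
\]
As $t_0\to0$ we have $\sqrt K\log(1/t_0)=o(K)$. So Lemma~\ref{Lprop} gives $y(t)=0$ as soon as $\int_0^{4t}b$ is small enough.

Now let $t_0>0$ be the largest time with $y(t_0)=0$. Then $\bph(t_0)=0$. If $t_0<T$, we apply Lemma~\ref{Lprop} with $t$ slightly larger than $t_0$ and let $K\to\infty$. This gives $y(t)=0$, a contradiction. Hence $\bph=0$. Then $w=0$ by Lemma~\ref{Ld}, and $\zeta_1=\zeta_2$ by \eqref{s2}. Theorem~\ref{T1} is proved.

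\section{Nonuniqueness}\label{non}

We prove Theorem~\ref{T2}. As in the forced examples of fluid dynamics (see \cite{ABC}), the source is scale-critical and is computed from a prescribed solution. The mechanism is the following. A short pulse of the source produces a stronger response in the solution with the smaller $\rho$. The resulting dissipation keeps $\ph$ at zero in that solution, while the other one acquires a deposit of chemical potential. The deposit restores the gap between the two solutions at twice the length scale.

We choose, in this order, $\delta$ small, $\Lambda$ large, $\Theta$ large, $\eps$ small and $r_0$ small, and we set $T=2r_0^2$. In this section $c$ and $C$ do not depend on these parameters, while $C_\eps$ may depend on all of them but $r_0$. The symbol $o(\cdot)$ refers to $\eps\to0$.

\step{The prescribed solution}
For $r=r_0,r_0/2,r_0/4,\dots$, \emph{stage $r$} is the time interval where $s:=t-r^2\in(0,r^2)$. Let $B_r$ be the ball of radius $r$ about $0$, and put
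\[
\tau=\eps^2r^2,\qquad m=\frac{\Lambda}{\eps r^2},\qquad D_r=\{x\in B_{r/2}:\ \cos(x_1/\sqrt\tau)\ge1/2\}.
\]
Thus $m\tau=\Lambda\eps$ and $m^2\tau=\Lambda^2r^{-2}$. The pulse and the deposit of stage $r$ are
\[
\mu_P=m\,1_{B_r}\bigl(2+\cos(x_1/\sqrt\tau)\bigr)\,\eta(s/\tau),\qquad\mu_D=\delta r^{-2}\,1_{D_r}\,\vartheta(s).
\]
Here $\eta(s)=\min\{s,1-s\}^+$. The function $\vartheta$ is continuous, vanishes for $s\le3\tau$, is affine on $[3\tau,4\tau]$, and equals $\sqrt{\tau/s}-\eps+1-s/r^2$ on $[4\tau,r^2]$. Let $\mu_2=\mu_P+\mu_D$ during each stage and $\mu_2=0$ at other times.

The contribution of stage $r'$ to $G\mu_2$ is at most $C(\delta+\Lambda\eps)$, with an additional factor $(r'/r)^N$ during a later stage $r$. Hence $G\mu_2\le C\delta$. By contraction in $L^\infty$, the Neumann problem $L\rho_2+f'(\rho_2)=\mu_2$, $\rho_2(0)=1/2$, has a solution with values in $[1/4,3/4]$. Since $N\ge3$, we have $\int_{Q_T}|\dt\mu_2|\le C_\eps\sum_rr^{N-2}<\infty$. Also $\mu_2\le C_\eps|x|^{-2}$. So the argument of \eqref{en} and maximal regularity give \eqref{s1}.

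Let $v_P=\dt G\mu_P$, where only the pulse of the current stage is used. During stage $r$,
\begin{equation}\label{vP}
\dt\rho_2=v_P+O(\delta r^{-2}),\qquad|v_P|\le Cm\min\{1,\tau/s\}.
\end{equation}
Indeed, the bound on $v_P$ follows from $v_P=G\dt\mu_P$ and from the estimate for $\dt\Gamma$. The same two arguments show that the current deposit and the earlier stages contribute $O(\delta r^{-2})$. For $g=f'(\rho_2)$, parabolic regularity gives $|g(t)-g(t')|\le C_\eps|t-t'|^{1/2}/r$ for $t'<t$. Hence
\[
\dt Gg(t)=S(t)g(t)+\int_0^t\Delta S(t-t')\bigl(g(t')-g(t)\bigr)dt'
\]
is bounded by $C_\eps$, which is at most $\delta r^{-2}$ for small $r_0$.

\step{The source}
Put $\ph_2=\mu_2\sqrt{\rho_2}$ and
\[
\mathcal N:=(\dt\rho_2)^2+2\sqrt{\rho_2}\,\dt\ph_2=(\dt\rho_2)^2+\mu_2\,\dt\rho_2+2\rho_2\,\dt\mu_2 .
\]
In each stage let $\sigma'=-\mathcal N$ on $B_r\times\{0<s<\tau\}$, and $\sigma'=C_1m/\tau$ on $B_r\times\{\tau<s<2\tau\}$, with a constant $C_1$ fixed below. Elsewhere let $\sigma'=0$. Define
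\[
\sigma:=\sigma'-\mathcal N\,1_{\{\mu_D>0\}} .
\]
By \eqref{vP}, $|\sigma'|\le Cm/\tau$ and $|\sigma|+|\sigma'|\le C_\eps t^{-2}1_{\{|x|^2<t\}}$. By \eqref{char}, the pair $(\rho_2,\ph_2)$ solves the problem with source $\sigma$.

Let $(\rho_1,\ph_1)$ be the solution constructed in Section~\ref{ex} for the source $\sigma'$ and some $p\in(1,N/2)$. Its lower bound $\rho_*$ depends only on $f$. We shall show that $\rho_1\ne\rho_2$ and that
\begin{equation}\label{goal}
\ph_1=0\quad\hbox{and}\quad(\dt\rho_1)^2\ge\mathcal N\qquad\hbox{on }\{\mu_D>0\}.
\end{equation}
By \eqref{char}, this makes $(\rho_1,\ph_1)$ a second solution for the source $\sigma$.

\step{The response to a pulse}
A point $x\ne0$ lies in only finitely many $B_r$. Each pulse raises $\ph_1$ by at most $Cm$, independently of $C_1$. So, if $C_1$ is large, $\ph_1$ is back at zero when $s=2\tau$. Thus $\mu_1:=\ph_1/\sqrt{\rho_1}$ is supported in the sets $B_r\times\{0<s<2\tau\}$, and $G\mu_1\le C\Lambda\eps$. In particular, $1/4\le\rho_1\le3/4$, and the first part of \eqref{goal} holds.

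By the lower bound for $\Gamma$, the deposit of stage $r/2$ contributes at least $c\delta$ to $G\mu_2$ on $B_r\times\{r^2\}$. Therefore
\begin{equation}\label{gap}
\theta:=\frac{\rho_2(\cdot,r^2)}{\rho_1(\cdot,r^2)}\ge1+c\delta\quad\hbox{on }B_r ,
\end{equation}
and $\rho_1\ne\rho_2$. Moreover $|\nabla\theta|\le C/r$, because both $\mu_i$ vanish for $r^2/2<t<r^2$.

The proof of \eqref{budget} bounds $\int|\dt\ph_1|$ and $\int1_{\{\ph_1>0\}}|\dt\rho_1|^2$ over the stage by $Cm$. As $m\tau\le1$, also $\int|\dt\mu_1|\le Cm$. As in \eqref{vP}, $\dt\rho_1=\dt G\mu_1+O(\delta r^{-2})$, where only the current stage of $\mu_1$ is used. Now \eqref{Lr} and \eqref{vP} give
\[
\int_0^{2\tau}|\dt\rho_i|^2\,ds\le Cm^2\tau=o(m),\qquad i=1,2 .
\]
Consequently each $\rho_i$ varies by $o(1)$ for $s<2\tau$, and \eqref{Phi} gives $\ph_1=\sqrt\theta\,\ph_2+o(m)$ for $s\le\tau$. Afterwards $\ph_1$ does not increase. Thus $\mu_1=\theta\mu_P+o(m)$ throughout the stage. The estimate for $\dt\Gamma$ then yields
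\[
\dt\rho_1=\theta\,v_P+o(m)\quad\hbox{for }3\tau<s<\Theta\tau .
\]
Together with \eqref{vP} and \eqref{gap}, this shows that on $D_r\times\{3\tau<s<\Theta\tau\}$
\begin{equation}\label{adv}
(\dt\rho_1)^2-\mathcal N\ge c\delta\,v_P^2-2\rho_2\,\dt\mu_D-o(m^2).
\end{equation}

\step{Conclusion of the proof}
On $B_{r/2}$ and for $s\le4\tau$, we have
\[
S(s)\bigl(1_{B_r}(2+\cos(x_1/\sqrt\tau))\bigr)=2+e^{-s/\tau}\cos(x_1/\sqrt\tau)+o(1),
\]
because the difference is bounded, caloric in $B_r$, and zero there at $s=0$. Since $\int\eta'=0$ and $\int\eta'(s)e^s\,ds\ne0$, it follows that $|v_P|\ge cm$ on $D_r\times\{3\tau<s<4\tau\}$. On this set $2\rho_2\,\dt\mu_D\le4\delta\Lambda^{-2}m^2$. So the right-hand side of \eqref{adv} is positive there if $\Lambda$ is large and $\eps$ is small.

For $4\tau<s<r^2$ we have, on $D_r$,
\[
-2\rho_2\,\dt\mu_D\ge\tfrac14\delta\Lambda^{-2}m^2(\tau/s)^{3/2}+\tfrac12\delta r^{-4}.
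\]
For $s<\Theta\tau$, this dominates the term $o(m^2)$ in \eqref{adv}. For $s\ge\Theta\tau$, it dominates
\[
(\dt\rho_2)^2+\mu_D|\dt\rho_2|\le Cm^2(\tau/s)^2+C\delta^2r^{-4}
\]
if $\delta$ is small and $\Theta$ is large, so that $\mathcal N\le0$. This proves \eqref{goal} and Theorem~\ref{T2}.

\section{Appendix}

We prove the three linear estimates used in Section~\ref{un}. As there, $p>1$ and $\gamma=N/(2p)<1$.

\begin{lemma}\label{A1}
Let $A\ge0$ be integrable and supercaloric on $Q_t$, and let $0<h\le1/2$. Then
\[
\bigl\|\,G|\dt R_hA|\,\bigr\|\le C\log(1/h)\,\|A\|
\]
in each of the spaces $L^\infty(Q_t)$, $L^\infty(\Omega;L^1(0,t))$ and $L^\infty(0,t;L^1(\Omega))$. In the last case the left-hand side equals $\|\dt R_hA\|_{L^1(Q_t)}$.
\end{lemma}

\begin{proof}
Put $g=(A-P_hA)/h\ge0$. Then $Gg=h^{-1}\int_0^hP_sA\,ds\le A$ and $R_hA=P_hGg$. Hence $\dt R_hA=P_hg+\int_h^\infty\Delta P_sg\,ds$. We use \eqref{ker} and the fact that $G$ commutes with $S$ and with time shifts. This gives
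\[
G|\dt R_hA|(t')\le A(t')+C\int_h^\infty S(\ell s)A(t'-s)\,\frac{ds}s ,
\]
where the integrand vanishes for $s>t'$. Each operator $A\mapsto S(\ell s)A(\cdot-s)$ is a contraction in the three norms.
\end{proof}

\begin{lemma}\label{A2}
If $\nu,g\ge0$ and $G\nu\le1$ in $Q_t$, then
\[
\|G(\nu\,Gg)(t)\|_\infty\le C\int_0^t(t-s)^{-\gamma}\|g(s)\|_p\,ds .
\]
\end{lemma}

\begin{proof}
Set $\nu=0$ after time $t$, so that $G\nu\le1$ at all times. By the lower bound for $\Gamma$, the integral of $\nu$ over any cylinder $B_R(x)\times(s,s+R^2)$ is at most $CR^N$. Carleson's embedding theorem \cite[Ch.~II, \S2]{Stein} says that, under this condition, the $L^p(\nu)$-norm of a function on $\{t'>s\}$ is bounded by the $L^p$-norm of its nontangential maximal function (with height $\sqrt{t'-s}$). For $u(t')=S(t'-s)g(s)$, the upper bound for $\Gamma$ and the maximal theorem thus give
\[
\int_s^t\!\iO u^p\,\nu\le C\|g(s)\|_p^p .
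\]
It suffices to bound the integral of $u$ against the measure $\Gamma(t-t',x,\cdot)\,\nu$, whose mass is at most $1$. Where $t'>(s+t)/2$, we have $u\le C(t-s)^{-\gamma}\|g(s)\|_p$. Elsewhere $\Gamma\le C(t-s)^{-N/2}$, and H\"older's inequality gives the same bound for the integral. We conclude by integrating in~$s$.
\end{proof}

\begin{lemma}\label{A3}
There is $\tau_0>0$ with the following property. Let $I_0$ be an interval of length at most $\tau\le\tau_0$. Let $A$ and $B_\pm$ be supercaloric on $\Omega\times I_0$, with $0\le A\le1$ and $0\le B_\pm\le y$. Put $w=B_+-B_-$ and suppose that $\dt w\in L^2(I_0;L^{2p}(\Omega))$. Then, for every integer $K\ge1$,
\[
\Bigl[\ \sup_{I\subset I_0}\Bigl|\int_IA\,\dt w\,dt\Bigr|\ \Bigr]_\tau\le C\sqrt K\,\tau\,y+C\,2^{-K/2}\|\dt w\|_{L^2(I_0;L^{2p}(\Omega))}.
\]
\end{lemma}

\begin{proof}
We may assume that $y=1$ and that $I_0$ starts at $0$. We extend $A$ and $B_\pm$ by $0$ before $I_0$ and by $1$ after it. They remain supercaloric.

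\emph{A weight.} There is $c_1\ge0$, depending on the curvature of $\partial\Omega$, such that $\dn g=0$ implies $\dn|\nabla g|^2\le c_1|\nabla g|^2$. For a smooth probability density $\varrho$, let $\omega$ solve
\[
(\tau^{-1}-\Delta)\omega=\varrho,\qquad\dn\omega=c_1\omega .
\]
Fix a smooth $\vartheta>0$ on $\overline\Omega$ with $\dn\vartheta=c_1\vartheta$. For small $\tau_0$ we have $(\tau^{-1}-\Delta)\vartheta\ge c/\tau$. So the problem is solvable and obeys the maximum principle, and testing by $\vartheta$ gives $\iO\omega\le C\tau$. Since $\omega$ increases with $\tau$, duality and $W^{2,p}\subset L^\infty$ give $\|\omega\|_{p'}\le C$. As $\dn\omega\ge0$, comparison yields
\[
S(h)\omega\le e^{h/\tau}\omega,\qquad\omega\ge e^{-1}\int_0^\tau S(s)\varrho\,ds .
\]
It is therefore enough to estimate integrals against $\omega$, uniformly in $\varrho$.

\emph{Square functions.} Let $h$ range over $2\tau,\tau,\tau/2,\dots$ We claim that, for $0<s\le2\tau$ and $g\in V$,
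\begin{gather}
\int_0^{4\tau}\!\!\iO\omega\,(A-P_sA)\le Cs\tau,\qquad\int_0^{4\tau}\!\!\iO\omega\,|\nabla A|^2\le C\tau,\label{sq1}\\
\frac1s\iO\omega\,|S(s)g-g|^2+\sum_h\frac1h\iO\omega\,|S(h)g-g|^2\le C\iO\omega\,|\nabla g|^2 .\label{sq2}
\end{gather}
The functions $\omega$ and $S(s)\omega$ have equal mass, so $\|\omega-S(s)\omega\|_1\le2(e^{s/\tau}-1)\|\omega\|_1\le Cs$. Moving $P_s$ onto $\omega$ gives the first bound in \eqref{sq1}. For the second, test $L(1-A)^2\le-2|\nabla A|^2$ by $\omega$, and use $\Delta\omega\le\omega/\tau$ and $\dn\omega\ge0$. This computation is done on $R_\eps A$, and then $\eps\to0$.

For \eqref{sq2}, put $g_s=S(s)g$ and test $(\partial_s-\Delta)|\nabla g_s|^2=-2|D^2g_s|^2$ by $\omega$. The choice of $c_1$ makes the boundary term nonpositive, so
\[
\int_0^{2\tau}\!\!\iO\omega\,|\Delta g_s|^2\,ds\le C\iO\omega\,|\nabla g|^2 .
\]
Now use $h^{-1}|g_h-g|^2\le2h^{-1/2}\int_0^h\sqrt s\,|\Delta g_s|^2ds$, which holds for every $h>0$, and sum.

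For $\varsigma\in(0,\tau)$, consider the dyadic subintervals $J$ of $J_0=(-\varsigma,2\tau-\varsigma)$ of generations $0,\dots,K$. Let $t_J$ be the left endpoint of $J$, let $J^-,J^+$ be its left and right halves, and let $\delta_J$ denote the increment over $J$. For a.a.\ $(x,\varsigma)$ we can define
\[
\mathsf N(A)^2:=1+\sum_J\bigl((\delta_JA)^-\bigr)^2+\frac1K\sum_J(\delta_JA)^2 .
\]
If $|J|=h$, then $\delta_JA=(A-P_hA)(t_J+h)+(S(h)-1)A(t_J)$, and the first term lies in $[0,1]$. Averaging a sum over one generation in $\varsigma$ gives at most $C/h$ times the corresponding time integral. Hence \eqref{sq1}--\eqref{sq2} imply
\begin{equation}\label{NA}
\frac1\tau\int_0^\tau\!\!\iO\omega\,\mathsf N(A)^2\,d\varsigma\le C\tau ,
\end{equation}
and the same holds for $B_\pm$.

\emph{Riemann sums.} Let $B$ be $B_+$ or $B_-$. We claim that every sum over consecutive intervals of generation $K$ satisfies
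\begin{equation}\label{riem}
\Bigl|\sum A(t_J)\,\delta_JB\Bigr|\le C\sqrt K\,\mathsf N(A)\,\mathsf N(B).
\end{equation}
Put $A'=A/\mathsf N(A)$ and $B'=B/\mathsf N(B)$. It suffices to treat an initial segment of $J_0$. This is a union of at most $K$ dyadic intervals $J_i$, and
\[
\sum_i|A'(t_{J_i})\,\delta_{J_i}B'|\le\sum_i\delta_{J_i}B'+2\sum_i(\delta_{J_i}B')^-\le1+2\sqrt K .
\]
Halving an interval $J$ changes a Riemann sum by $\delta_{J^-}A'\,\delta_{J^+}B'$. So it remains to bound $\sum x_{J^-}x_{J^+}$ over the generations below $K$, where $x_J:=|\delta_JA'|+|\delta_JB'|$.

Write $x_J=\delta_JU+n_J$, with $U=A'+B'$ and $n_J=2(\delta_JA')^-+2(\delta_JB')^-$. Then $|\delta_JU|\le x_J$, $\|x\|_{\ell^2}\le2\sqrt K$ and $\|n\|_{\ell^2}\le4$. Therefore
\[
\sum x_{J^-}x_{J^+}\le\sum\delta_{J^-}U\,\delta_{J^+}U+16\sqrt K .
\]
The last sum telescopes, because $2\,\delta_{J^-}U\,\delta_{J^+}U=(\delta_JU)^2-(\delta_{J^-}U)^2-(\delta_{J^+}U)^2$. It is thus at most $\frac12(\delta_{J_0}U)^2\le2$. This proves \eqref{riem}.

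\emph{End of the proof.} Let $h=2^{1-K}\tau$, and let $\bar A=A(t_J)$ on each $J$ of generation $K$. Any $I\subset I_0$ consists of such intervals and at most two shorter pieces. By \eqref{riem}, for a.a.\ $(x,\varsigma)$,
\[
\sup_{I\subset I_0}\Bigl|\int_IA\,\dt w\Bigr|\le C\sqrt K\,\mathsf N(A)\sum_\pm\mathsf N(B_\pm)+\|\dt w\|_{L^2(I_0)}\bigl(2\sqrt h+\|A-\bar A\|_{L^2(I_0)}\bigr).
\]
The $\varsigma$-average of $\iO\omega\|A-\bar A\|^2_{L^2(I_0)}$ equals the average over $s\in(0,h)$ of $\int_{I_0}\iO\omega\,|A(t)-A(t-s)|^2$. This is at most $Ch\tau$ by \eqref{sq1}--\eqref{sq2}. Also $\iO\omega\|\dt w\|_{L^2(I_0)}^2\le C\|\dt w\|_{L^2(I_0;L^{2p})}^2$. We multiply the last display by $\omega$, integrate over $\Omega$, and average in $\varsigma$. The Cauchy--Schwarz inequality and \eqref{NA} give the assertion.
\end{proof}

\end{document}
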